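\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,esint,a4wide,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lam}{\lambda_{\operatorname{ALE}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\Ct}{C^{2,\alpha}_{\tau}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the (in)stability of Ricci-flat ALE metrics]{A short proof of the dynamical (in)stability of Ricci-flat ALE metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deruelle and Ozuch proved that a Ricci-flat ALE metric is stable under the Ricci flow, in weighted H\"older spaces, if it locally maximizes the functional $\lam$ and an $L^2$-\L{}ojasiewicz inequality holds near it. We give a short proof which uses no heat kernel and allows every H\"older exponent. It rests on one estimate: the weighted H\"older distance from a Ricci flow to the Ricci-flat metric is bounded by its initial value and the $L^2$-length of the flow. The same estimate gives their instability theorem.
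\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Ricci-flat asymptotically locally Euclidean (ALE) manifolds arise as blow-up limits of Einstein metrics and of Ricci flows, so one would like to know what the Ricci flow does to their small perturbations. Deruelle and Ozuch \cite{DO23} gave an answer in terms of a variant of Perelman's $\lambda$-functional. The purpose of this article is to prove their result by a much shorter argument.

Throughout, $(N^n,g_b)$ is a complete connected Ricci-flat ALE manifold, and
\[
n\geq 4,\qquad \tfrac{n-2}{2}<\tau<n-2,\qquad 0<\alpha<1.
\]

\subsection*{The functional $\lam$ and the \L{}ojasiewicz inequality}

The functional $\lam$ was introduced in \cite{DO20}. It is defined near $g_b$ in the H\"older space $\Ct$ of perturbations decaying at rate $\tau$. It vanishes at $g_b$ and is nondecreasing along the Ricci flow. As in \cite{DO23}, the standing hypothesis is that for some $\theta\in(0,1)$ and $C>0$,
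\begin{equation}\label{loja}
|\lam(g)|^{2-\theta}\leq C\|\nabla\lam(g)\|^2_{L^2(g_b)}\quad\text{for all $g$ in a $\Ct$-neighborhood of $g_b$.}
\end{equation}
By \cite{DO20}, it holds for instance if $g_b$ is integrable, $n\geq5$ and $\tau>\frac n2$.

\subsection*{The stability and instability theorems}

\begin{theo}[Stability]\label{thm-stab-intro}
Assume \eqref{loja}, and that $g_b$ is a local maximum of $\lam$ in the $\Ct$-topology. Then the Ricci flow starting at any metric sufficiently $\Ct$-close to $g_b$ exists for all time and remains $\Ct$-close to $g_b$. It converges at a polynomial rate to a Ricci-flat metric, in $C^{2,\alpha'}_{\tau'}$ for all $\alpha'\in(0,\alpha)$ and $\tau'\in(0,\tau)$.
\end{theo}

This is the main theorem of \cite{DO23}. Its quantitative form, Theorem \ref{thm-stab} below, contains all the conclusions of \cite[Theorem 3.1]{DO23} and removes the restriction $\alpha<\min\{\tau-1,n-2-\tau\}$ made there.

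For linearly stable and integrable $g_b$, there are other approaches, all through the Ricci--DeTurck flow. They are due to Deruelle and Kr\"oncke \cite{DK}, to Kr\"oncke and Petersen \cite{KP} in the presence of a parallel spinor, and to Stolarski and Waldron \cite{SW}, who recently simplified this theory. The result of \cite{SW} holds in weighted H\"older spaces and does not assume \eqref{loja}. It does not imply Theorem \ref{thm-stab-intro}: it requires integrability, and the Ricci flow recovered from it by diffeomorphisms is shown to converge in $C^\infty_{loc}$, with a weighted $C^{0,\alpha}$ bound on the limit.

\begin{theo}[Instability]\label{thm-instab-intro}
Assume \eqref{loja}, and that $g_b$ is not a local maximum of $\lam$ in the $\Ct$-topology. Then there is an ancient Ricci flow which is not Ricci-flat and converges to $g_b$ in $\Ct$ at a polynomial rate as $t\to-\infty$.
\end{theo}

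The quantitative form is Theorem \ref{thm-instab}. It recovers \cite[Theorem 4.5]{DO23}, without the arbitrarily small loss in the rate which appears there.

\subsection*{An a priori estimate without heat kernel}

The usual \L{}ojasiewicz argument \cite{Sim,Has,HM} bounds the length $\int\|\Ric(g(t))\|_{L^2}\,dt$ as long as the flow stays where \eqref{loja} holds. We keep this part of \cite{DO23}. The difficulty is to deduce that the flow does stay there, since the neighborhood is defined by a weighted H\"older norm and the Ricci flow is only weakly parabolic.

In \cite{DO23} this takes several steps. Gaussian bounds are proved for the heat kernel of the evolving metric. They give weighted bounds on the Ricci tensor, first integrated in time, then pointwise, then in H\"older norms. The metric is recovered by elliptic regularity from a formula for $\Delta_{g(t)}(g(t)-g(s))$. Short and large times need separate arguments. We replace all of this by the estimate
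\begin{equation}\label{key}
\sup_{t\in[0,T]}\|g(t)-g_b\|_{\Ct}\leq C\Big(\|g(0)-g_b\|_{\Ct}+\int_0^T\|\Ric(g(t))\|_{L^2}\,dt\Big),
\end{equation}
where $C$ does not depend on $T$.

To prove \eqref{key}, we view the Ricci flow as a heat equation on the \emph{fixed} manifold $(N,g_b)$, with the DeTurck vector field $W$ in the source. By the Bianchi identity, $\partial_tW$ is a product of $\Ric(g)$ and $\nabla^{g_b}g$. So $W(t)-W(0)$ is a quadratic error which costs no derivative. What remains is a linear estimate, for which a power of the radius is a barrier.

This splitting of the Ricci flow into a parabolic equation and an ordinary differential equation is due to Kotschwar \cite{Kot}, who used it to prove uniqueness. His identity also appears in \cite[Section 3.3]{DO23}, where it is applied to a flow already known to converge. Maximum principles with radial weights are standard on such manifolds, see \cite{DM,Li} and \cite[Remark 2.13]{DO23}. Our contribution is the observation that these tools give \eqref{key}, uniformly in time.

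No result of \cite{DO23} is used. We rely on the construction and first variation of $\lam$ from \cite{DO20}, on two classical local estimates for linear parabolic equations, and on the basic theory of the Ricci flow.

\subsection*{Outline of paper}

Section \ref{sec-setting} fixes the notation and explains why it is enough to flow compactly supported perturbations. Section \ref{sec-apriori} proves \eqref{key}. Stability is deduced in Section \ref{sec-stab} and instability in Section \ref{sec-instab}. The classical estimates we quote are stated in Appendix \ref{sec-app}.

\section{Function spaces and the functional $\lam$}\label{sec-setting}

\subsection{Weighted H\"older spaces}

The ALE condition means that, outside a compact set, $N$ is identified with the complement of a ball in $\RR^n/\Gamma$, where $\Gamma\subset SO(n)$ is finite and acts freely on the sphere, and that $|\partial^k(g_b-g_e)|=O(|x|^{-\tau_0-k})$ for some $\tau_0>0$ and all $k\geq0$. Here $g_e$ is the Euclidean metric. Let $\rho\geq1$ be a smooth function equal to $|x|$ near infinity. Unless another metric is indicated, norms, balls, integrals, $\nabla$ and $\Delta$ refer to $g_b$.

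Fix $\kappa\in(0,1)$ so small that the following holds on each ball $B(x,4\kappa\rho(x))$. First, $\frac12\rho(x)\leq\rho\leq2\rho(x)$. Second, $\rho(x)^{-2}g_b$ has normal coordinates there, in which it is equivalent to $g_e$ and bounded in every $C^k$, uniformly in $x$. With $B_x:=B(x,\kappa\rho(x))$, the usual weighted norms are
\[
|u|_{k,\alpha;x}:=\sum_{i=0}^k\rho(x)^i\sup_{B_x}|\nabla^iu|+\rho(x)^{k+\alpha}[\nabla^ku]_{C^\alpha(B_x)},\qquad
\|u\|_{C^{k,\alpha}_\gamma}:=\sup_{x\in N}\rho(x)^\gamma|u|_{k,\alpha;x}.
\]
They satisfy $|u\otimes v|_{k,\alpha;x}\leq C|u|_{k,\alpha;x}|v|_{k,\alpha;x}$. We set
\[
\B_\varepsilon:=\{g:\|g-g_b\|_{\Ct}\leq\varepsilon\}.
\]
We work in $\B_{\varepsilon_0}$ for a small $\varepsilon_0>0$, which will be decreased finitely many times. The positive constants $C,c$ may depend on $g_b,\tau,\alpha$ and on the constants in \eqref{loja}. Unless otherwise stated they depend neither on the flow nor on its time interval, and they remain valid when $\varepsilon_0$ is decreased.

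Since $\Ric(g_b)=0$ and $2\tau+4>n$, every $g\in\B_{\varepsilon_0}$ satisfies
\begin{equation}\label{ric-trivial}
\sup_N\rho^{\tau+2}|\Ric(g)|+\|\Ric(g)\|_{L^2}\leq C\|g-g_b\|_{\Ct}.
\end{equation}
For $\alpha'\in(0,\alpha)$ and $\tau'\in(0,\tau)$, interpolation on each $B_x$ gives
\begin{equation}\label{interp}
\|u\|_{C^{2,\alpha'}_{\tau'}}\leq C_{\alpha',\tau'}\|u\|_{C^0}^{\sigma}\|u\|_{\Ct}^{1-\sigma},\qquad\sigma:=\min\Big\{\frac{\alpha-\alpha'}{2+\alpha},\frac{\tau-\tau'}{\tau}\Big\}.
\end{equation}
Thus $C^0$-convergence in $\B_\varepsilon$ implies $C^{2,\alpha'}_{\tau'}$-convergence. By the Arzel\`a--Ascoli theorem, $\B_\varepsilon$ is compact for the $C^0$-topology.

\subsection{Properties of $\lam$}

\begin{prop}[\cite{DO20}]\label{prop-lambda}
For $g$ in a $\Ct$-neighborhood of $g_b$, the equation
\begin{equation}\label{eq-f}
2\Delta_gf-|\nabla^gf|_g^2+\R_g=0
\end{equation}
has a unique solution $f_g\in\Ct$. It depends continuously on $g$, and $f_{g_b}=0$. The functional
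\[
\lam(g):=\lim_{R\to\infty}\Big(\int_{\{\rho\leq R\}}\big(|\nabla^gf_g|_g^2+\R_g\big)e^{-f_g}d\mu_g-\int_{\{\rho=R\}}\langle\operatorname{div}_{g_b}g-\nabla\tr_{g_b}g,\mathbf n\rangle\,d\sigma\Big)
\]
is analytic on this neighborhood. Its gradient in $L^2(e^{-f_g}d\mu_g)$ is $-S_g$, where
\[
S_g:=\Ric(g)+\nabla^{g,2}f_g.
\]
Along a Ricci flow in this neighborhood,
\begin{equation}\label{mono}
\frac{d}{dt}\lam(g(t))=2\int_N|S_{g(t)}|^2_{g(t)}\,e^{-f_{g(t)}}d\mu_{g(t)}.
\end{equation}
\end{prop}

Apply this also with some fixed $\alpha'\in(0,\alpha)$ and $\tau'\in(\frac{n-2}2,\tau)$. By \eqref{interp}, we see that $\lam$ is continuous on $\B_{\varepsilon_0}$ \emph{for the $C^0$-topology}.

\subsection{Compactly supported perturbations}

As in \cite{DO23}, the Ricci flow starting at a smooth metric is Shi's solution, the unique complete one with bounded curvature on compact time intervals. If the initial metric is only $C^{2,\alpha}$, we construct the flow as a limit of smooth ones. It is then a classical solution, $C^{2,\alpha}$ in space and $C^1$ in time.

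\begin{defn}
A metric is \emph{admissible} if it is smooth and equals $g_b$ outside a compact set. An \emph{admissible flow} is Shi's solution starting at an admissible metric, restricted to a compact interval $[0,T]$.
\end{defn}

The next lemma is purely qualitative. It lets us run continuity arguments on admissible flows and then pass to the limit.

\begin{lemma}[Approximation]\label{lem-approx}\leavevmode
\begin{enumerate}
\item Along an admissible flow, $\nabla^k(g(t)-g_b)=O(\rho^{-m})$ uniformly on $[0,T]$, for all $k,m\geq0$. Moreover $t\mapsto g(t)-g_b$ is a $C^1$ path in $\Ct$.
\item Let $\varepsilon\leq\varepsilon_0$. Any sequence of Ricci flows in $\B_\varepsilon$, whose time intervals exhaust an interval $I$, subconverges in $C^0$, locally uniformly on $I$, to a Ricci flow in $\B_\varepsilon$. The Ricci tensors converge in $C^0\cap L^2$.
\item Every $g_0\in\B_{\varepsilon_0}$ is the $C^0$-limit of admissible metrics $g_j$ with $\|g_j-g_b\|_{\Ct}\leq C\|g_0-g_b\|_{\Ct}$. If $g_0$ is smooth, they can be chosen so that, whenever their flows stay in $\B_{\varepsilon_0}$, any limit given by (2) is Shi's solution starting at $g_0$.
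\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here the constants may depend on the flow. By Proposition \ref{prop-shi}, $g(t)$ is bounded in every $C^k$ on $N\times[0,T]$. Hence
\[
(\partial_t-\Delta_{g(t)})|\Ric(g(t))|_{g(t)}^2\leq C|\Ric(g(t))|_{g(t)}^2,\qquad|\Delta_{g(t)}\rho^{-m}|\leq C_m\rho^{-m}.
\]
As $\Ric(g(0))$ has compact support, the maximum principle gives $|\Ric(g(t))|^2\leq C'_m\rho^{-m}$ for every $m$. By interpolation on unit balls, all derivatives of $\Ric(g(t))$ decay faster than any power as well. So $t\mapsto g(t)-g_b$ is Lipschitz in every weighted H\"older space, and its derivative $-2\Ric(g(t))$ is therefore continuous in each of them.

(2) By \eqref{ric-trivial}, the flows are uniformly Lipschitz paths in the compact space $(\B_\varepsilon,C^0)$, so they subconverge. By \eqref{interp}, the Ricci tensors converge, and the equation $g(t)=g(s)-2\int_s^t\Ric(g(t'))\,dt'$ passes to the limit.

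(3) Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The functions $\chi(\rho/j)$ are bounded in $C^{2,\alpha}_0$. Take $g_j:=g_b+\chi(\rho/j)(g_0-g_b)$. If $g_0$ is not smooth, also mollify the second term in the charts $B_x$, which increases its norm by at most a fixed factor. If $g_0$ is smooth, then $g_j=g_0$ on $\{\rho\leq j\}$, so Proposition \ref{prop-shi} bounds the flows locally in every $C^k$, up to $t=0$. Any limit is then smooth and complete with bounded curvature, hence is Shi's solution.
\end{proof}

\section{An a priori estimate for all time}\label{sec-apriori}

This section uses neither $\lam$ nor any stability assumption.

\begin{prop}[A priori $L^2$--$\Ct$ estimate]\label{prop-key}
If $\varepsilon_0$ is small enough, every admissible flow $(g(t))_{t\in[0,T]}$ in $\B_{\varepsilon_0}$ satisfies \eqref{key}.
\end{prop}

We fix such a flow and write
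\[
h(t):=g(t)-g_b,\quad M_0:=\|h(0)\|_{\Ct},\quad M:=\sup_{[0,T]}\|h(t)\|_{\Ct},\quad\ell:=\int_0^T\|\Ric(g(t))\|_{L^2}\,dt.
\]
The goal is $M\leq C(M_0+\ell)$.

\subsection{A weighted estimate for the linear equation}

Let $L_{g_b}u=\Delta u+2\Rm(g_b)(u)$ be the Lichnerowicz operator of $g_b$.

\begin{lemma}[Linear estimate]\label{lem-linear}
Let $u$ be a smooth symmetric $2$-tensor on $N\times[0,T]$ such that $u(0)=0$ and $\rho^\tau|u|\to0$ at infinity, uniformly in $t$. Set $F:=(\partial_t-L_{g_b})u$. Then
\[
\sup_{[0,T]}\|u\|_{\Ct}\leq C\Big(\sup_{[0,T]}\|F\|_{C^{0,\alpha}_{\tau+2}}+\sup_{[0,T]}\|u\|_{L^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $U:=\sup_t\|u\|_{\Ct}$, $\Phi:=\sup_t\|F\|_{C^{0,\alpha}_{\tau+2}}$ and $\mu:=\max_{N\times[0,T]}\rho^\tau|u|$. We may assume $\Phi<\infty$ and $\mu>0$. Rescale each ball $B(x,2\kappa\rho(x))$ parabolically by $\rho(x)$ and apply the Schauder estimate \eqref{schauder}. This gives
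\begin{equation}\label{lin1}
U\leq C(\Phi+\mu)<\infty.
\end{equation}

At infinity, $\Delta\rho^{-\tau}=(-\tau(n-2-\tau)+o(1))\rho^{-\tau-2}$ and $|\Rm(g_b)|=o(\rho^{-2})$. Since $0<\tau<n-2$, there is a compact set $K$ outside which
\[
\Delta\rho^{-\tau}+2|\Rm(g_b)|\rho^{-\tau}\leq-c\rho^{-\tau-2}.
\]
Let $\mu$ be attained at $(x,t)$, so that $t>0$ and $u(x,t)\neq0$. The function $|u|-\mu\rho^{-\tau}$ is nonpositive and vanishes at $(x,t)$. If $x\notin K$, Kato's inequality gives at this point
\[
0\leq(\partial_t-\Delta)(|u|-\mu\rho^{-\tau})\leq|F|+\mu\big(2|\Rm(g_b)|\rho^{-\tau}+\Delta\rho^{-\tau}\big)\leq(\Phi-c\mu)\rho^{-\tau-2},
\]
so $\mu\leq C\Phi$. If $x\in K$, we compare $|u|(x,t)$ with its average on a ball of small radius $\eta$ and get $\mu\leq C\eta U+C\eta^{-n/2}\|u(t)\|_{L^2}$. In both cases the lemma follows from \eqref{lin1}, once $\eta$ is fixed small enough.
\end{proof}

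\subsection{Interior estimates for the Ricci tensor}

\begin{lemma}[Smoothing]\label{lem-smooth}
We have
\begin{align}
\|\Ric(g(t))\|_{C^0}&\leq C\int_{t-\frac12}^t\|\Ric(g(s))\|_{L^2}\,ds,\qquad\tfrac12\leq t\leq T,\label{L2C0}\\
\int_0^T|\Ric(g(t))|_{1,\alpha;x}\,dt&\leq C(M+\ell),\qquad x\in N.\label{intC1}
\end{align}
\end{lemma}

\begin{proof}
Let $x\in N$, $y\in B_x$ and $0<r\leq\min\{\rho(x),\sqrt t\}$. Consider the cylinder $P:=B(y,\kappa r)\times[t-r^2,t]$. The Ricci tensor evolves by the Lichnerowicz heat equation of $g(t)$. In $g_b$-normal coordinates at $y$, its components therefore solve a linear system
\[
\partial_tv=g^{ij}\partial_i\partial_jv+b^i\partial_iv+qv,
\]
where $b^i$ and $q$ are polynomials in $g^{-1},\partial g,\partial^2g$. Rescale $P$ parabolically by $r$. Since $g(\cdot)\in\B_{\varepsilon_0}$ and $r\leq2\rho(y)$, the rescaled metrics are uniformly positive and bounded in $C^2$. By the flow equation they are also uniformly Lipschitz in time. So \eqref{interior} applies. With $B':=B(y,\kappa r/2)$, it gives at time $t$
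\begin{equation}\label{local}
\sup_{B'}|\Ric|+r\sup_{B'}|\nabla\Ric|+r^{1+\alpha}[\nabla\Ric]_{C^\alpha(B')}\leq C\fint_P|\Ric|.
\end{equation}
By \eqref{ric-trivial} and the Cauchy--Schwarz inequality, the average is at most $CE$, where
\[
E:=\min\Big\{M\rho(x)^{-2},\ r^{-2-\frac n2}\int_{t-r^2}^t\|\Ric(g(s))\|_{L^2}\,ds\Big\}.
\]
Taking $y=x$ and $r^2=\frac12$ proves \eqref{L2C0}.

Now let $y$ range over $B_x$. For points at distance at least $\kappa r/2$, the H\"older quotient of $\nabla\Ric$ is controlled by the second term of \eqref{local}. Hence $|\Ric(g(t))|_{1,\alpha;x}\leq C(\rho(x)/r)^{1+\alpha}E$. Writing $\rho=\rho(x)$ and choosing $r=\min\{\rho,\sqrt t\}$, we obtain
\[
|\Ric(g(t))|_{1,\alpha;x}\leq
\begin{cases}
CM\rho^{\alpha-1}\,t^{-\frac{1+\alpha}2}&\text{if }t\leq\rho^2,\\[4pt]
C\rho^{-2}\int_{t-\rho^2}^t\|\Ric(g(s))\|_{L^2}\,ds&\text{if }t\geq\rho^2.
\end{cases}
\]
The first bound has integral at most $CM$ over $[0,\rho^2]$, because $\alpha<1$. The second has integral at most $C\ell$, by Fubini's theorem.
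\end{proof}

\subsection{Proof of Proposition \ref{prop-key}}

Consider the difference of the connections and the DeTurck vector field,
\[
A^k_{ij}:=\Gamma(g)^k_{ij}-\Gamma(g_b)^k_{ij}=\tfrac12g^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij}),\qquad W^k:=g^{ij}A^k_{ij}.
\]
Since $g_b$ is Ricci-flat, the standard expansion of the Ricci--DeTurck operator \cite[Lemma 2.1]{Shi} reads
\begin{equation}\label{deturck}
-2\Ric(g)+\Li_Wg=L_{g_b}h+Q(h).
\end{equation}
Here $Q(h)$ is a sum of terms $h*\nabla^2h$, $\nabla h*\nabla h$ and $\Rm(g_b)*h*h$, contracted with $g$, $g_b$ and their inverses. In particular $\|Q(h)\|_{C^{0,\alpha}_{\tau+2}}\leq CM^2$.

Following \cite{Kot}, we differentiate $W$ in time. By the contracted Bianchi identity,
\[
g^{ij}\partial_t\Gamma(g)^k_{ij}=-g^{kl}\big(2\operatorname{div}_g\Ric(g)-d\R_g\big)_l=0.
\]
So only the factor $g^{ij}$ contributes, and
\[
\partial_tW^k=2g^{ia}g^{jb}\Ric(g)_{ab}\,A^k_{ij}.
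\]
We have $\|A(t)\|_{C^{1,\alpha}_{\tau+1}}\leq C\|h(t)\|_{\Ct}$. Integrating in time on $B_x$ and using \eqref{intC1},
\[
\rho(x)^{\tau+1}|W(t)|_{1,\alpha;x}\leq CM_0+CM\int_0^T|\Ric(g(s))|_{1,\alpha;x}\,ds\leq C(M_0+M^2+M\ell).
\]
Since $(\Li_Wg)_{ij}=g_{jk}\nabla_iW^k+g_{ik}\nabla_jW^k+W^k\nabla_kh_{ij}$, the same bound holds for $\|\Li_Wg\|_{C^{0,\alpha}_{\tau+2}}$.

Set $u(t):=g(t)-g(0)=-2\int_0^t\Ric(g(s))\,ds$. Then $\|u(t)\|_{L^2}\leq2\ell$, and by \eqref{deturck},
\[
(\partial_t-L_{g_b})u=L_{g_b}h(0)+Q(h)-\Li_Wg.
\]
The right-hand side has $C^{0,\alpha}_{\tau+2}$-norm at most $C(M_0+M^2+M\ell)$. By Lemma \ref{lem-approx}(1), we may apply Lemma \ref{lem-linear} to $u$, and we get
\[
M\leq M_0+\sup_{[0,T]}\|u\|_{\Ct}\leq C(M_0+\ell+M^2+M\ell).
\]
As $M\leq\varepsilon_0$, the proposition follows when $C\varepsilon_0\leq\frac12$.\qed

\section{Stability of Ricci-flat ALE metrics}\label{sec-stab}

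\subsection{The quantitative statement}

From now on we assume that \eqref{loja} holds on $\B_{\varepsilon_0}$, and we set
\[
\beta:=\frac{\theta}{2(1-\theta)},\qquad\omega(g):=\|g-g_b\|_{\Ct}+|\lam(g)|^{\frac\theta2}.
\]

\begin{theo}\label{thm-stab}
Assume \eqref{loja}, and that $g_b$ is a local maximum of $\lam$ in the $\Ct$-topology. For every $\varepsilon>0$ there is $\delta>0$ with the following property. The Ricci flow starting at any $g_0\in\B_\delta$ exists for all $t\geq0$, stays in $\B_\varepsilon$, and satisfies
\begin{equation}\label{stab-bound}
\sup_{t\geq0}\|g(t)-g_b\|_{\Ct}+\int_0^\infty\big(\|\Ric(g(t))\|_{C^0}+\|\Ric(g(t))\|_{L^2}\big)\,dt\leq C\omega(g_0).
\end{equation}
Moreover there is a Ricci-flat metric $g_\infty\in\B_\varepsilon$ such that, for $t\geq1$, $\alpha'\in(0,\alpha)$, $\tau'\in(0,\tau)$ and $\sigma$ as in \eqref{interp},
\begin{equation}\label{stab-rate}
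\|g(t)-g_\infty\|_{C^0}\leq Ct^{-\beta},\qquad\|g(t)-g_\infty\|_{C^{2,\alpha'}_{\tau'}}\leq C_{\alpha',\tau'}\,t^{-\sigma\beta}.
\end{equation}
\end{theo}

\subsection{The $L^2$-length of the flow}

The first lemma compares the speed of the flow with the gradient of $\lam$. The inequality is taken from \cite[Proposition 2.8]{DO23}. We also prove it with Bochner's formula, but an integration by parts replaces Hardy's inequality.

\begin{lemma}\label{lem-ric-S}
If $\varepsilon_0$ is small enough, every smooth $g\in\B_{\varepsilon_0}$ satisfies $\|\Ric(g)\|_{L^2}\leq C\|S_g\|_{L^2}$.
\end{lemma}

\begin{proof}
In this proof all norms and derivatives refer to $g$. The function $f=f_g$ is smooth by elliptic regularity. Set
\[
X:=\|\nabla^2f\|_{L^2},\qquad Y:=\big\||\nabla f|^2\big\|_{L^2},\qquad Z:=\|S_g\|_{L^2}.
\]
Then $\|\Ric(g)\|_{L^2}\leq X+Z$, so it suffices to show $X\leq CZ$. We integrate by parts twice; the boundary terms on $\{\rho=R\}$ are $O(R^{n-4-2\tau})$ and vanish in the limit. First,
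\[
Y^2=-\int_Nf\big(|\nabla f|^2\Delta f+2\nabla^2f(\nabla f,\nabla f)\big)\leq(\sqrt n+2)\|f\|_{C^0}XY.
\]
Thus $Y\leq X/10$ if $\varepsilon_0$ is small. Next, \eqref{eq-f} says that $\Delta f=|\nabla f|^2-\tr S_g$. Bochner's formula then gives
\[
X^2=\int_N\big((\Delta f)^2-\Ric(g)(\nabla f,\nabla f)\big)\leq(Y+\sqrt nZ)^2+(X+Z)Y.
\]
Together with $Y\leq X/10$, this implies $X\leq CZ$.
\end{proof}

\begin{lemma}[\L{}ojasiewicz argument]\label{lem-length}
Along an admissible flow in $\B_{\varepsilon_0}$, the function $\lambda(t):=\lam(g(t))$ satisfies $\lambda'\geq c|\lambda|^{2-\theta}$. If $\lambda$ does not change sign on $[s,t]$, then
\[
\int_s^t\|\Ric(g(t'))\|_{L^2}\,dt'\leq C\left||\lambda(t)|^{\frac\theta2}-|\lambda(s)|^{\frac\theta2}\right|.
\]
\end{lemma}

\begin{proof}
By \eqref{mono}, $\lambda'\geq c\|S_g\|_{L^2}^2$. By \eqref{loja} and Lemma \ref{lem-ric-S}, $\|S_g\|_{L^2}$ dominates both $c|\lambda|^{1-\theta/2}$ and $c\|\Ric(g)\|_{L^2}$. This gives the first claim, and also
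\[
\|\Ric(g)\|_{L^2}\leq C|\lambda|^{\frac\theta2-1}\lambda'\quad\text{wherever }\lambda\neq0.
\]
The zero set of the monotone function $\lambda$ is an interval, in whose interior $\lambda'=0$ and hence $\Ric(g)=0$. Integration gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm-stab}}

We may assume that $\lam\leq0$ on $\B_{\varepsilon_0}$ and that $\varepsilon\leq\varepsilon_0$.

\smallskip
\emph{Step 1: admissible initial metrics.} Let $g_0\in\B_\delta$ be admissible. If its flow stays in $\B_\varepsilon$ on $[0,T]$, then Lemma \ref{lem-length} and Proposition \ref{prop-key} give
\begin{equation}\label{trap}
\sup_{[0,T]}\|g(t)-g_b\|_{\Ct}+\int_0^T\|\Ric(g(t))\|_{L^2}\,dt\leq C\omega(g_0).
\end{equation}
Choose $\delta<\varepsilon$ so that $C\omega\leq\varepsilon/2$ on $\B_\delta$. By Lemma \ref{lem-approx}(1), $\|g(t)-g_b\|_{\Ct}$ is continuous in $t$, so by \eqref{trap} it never reaches $\varepsilon$. In particular the curvature stays bounded, the flow exists for all time, and \eqref{trap} holds with $T=\infty$.

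By \eqref{L2C0} and Lemma \ref{lem-length}, for $t\geq\frac12$,
\begin{equation}\label{tail}
\int_t^\infty\|\Ric(g(s))\|_{C^0}\,ds\leq C\int_{t-\frac12}^\infty\|\Ric(g(s))\|_{L^2}\,ds\leq C|\lambda(t-\tfrac12)|^{\frac\theta2}.
\end{equation}
Take $t=\frac12$, and use \eqref{ric-trivial} and \eqref{trap} on $[0,\frac12]$. This completes the proof of \eqref{stab-bound}. Lemma \ref{lem-length} also gives $(|\lambda|^{\theta-1})'\geq c$ as long as $\lambda<0$, so $|\lambda(t)|\leq(ct)^{-1/(1-\theta)}$ for all $t>0$. Hence \eqref{tail} yields
\begin{equation}\label{tail2}
\int_t^\infty\|\Ric(g(s))\|_{C^0}\,ds\leq Ct^{-\beta},\qquad t\geq1.
\end{equation}

\smallskip
\emph{Step 2: arbitrary initial metrics.} Approximate $g_0\in\B_\delta$ by admissible metrics $g_j$ as in Lemma \ref{lem-approx}(3). After dividing $\delta$ by a constant, Step 1 applies to every $g_j$. By Lemma \ref{lem-approx}(2), their flows subconverge to a Ricci flow $(g(t))_{t\geq0}$ in $\B_\varepsilon$ starting at $g_0$, which is Shi's solution if $g_0$ is smooth. The $C^0$-continuity of $\lam$ gives $\limsup_j\omega(g_j)\leq C\omega(g_0)$. So \eqref{stab-bound} and \eqref{tail2} pass to the limit, by Fatou's lemma and the lower semicontinuity of the $\Ct$-norm.

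\smallskip
\emph{Step 3: convergence.} By \eqref{tail2}, $g(t)$ converges in $C^0$ to some $g_\infty\in\B_\varepsilon$, and the first estimate in \eqref{stab-rate} holds. The second follows from \eqref{interp}. In particular $\Ric(g(t))\to\Ric(g_\infty)$ in $C^0$, and \eqref{tail2} forces $\Ric(g_\infty)=0$.\qed

\section{Instability of Ricci-flat ALE metrics}\label{sec-instab}

As in \cite{Has,HM,DO23}, the ancient solution is a limit of flows which start closer and closer to $g_b$. Proposition \ref{prop-key} again supplies the control on the metric.

\begin{theo}\label{thm-instab}
Assume \eqref{loja}, and that $g_b$ is not a local maximum of $\lam$ in the $\Ct$-topology. For every $\varepsilon>0$ there is a smooth Ricci flow $(g(t))_{t\leq0}$ in $\B_\varepsilon$, with positive scalar curvature, such that for all $t\leq0$ and $k\geq0$,
\begin{equation}\label{instab-est}
\|g(t)-g_b\|_{\Ct}\leq C(1+|t|)^{-\beta},\qquad\rho^{2+\tau+k}|\nabla^{g(t),k}\Rm(g(t))|\leq C_k.
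\end{equation}
\end{theo}

\begin{proof}
\emph{Step 1: construction.} We may assume $\varepsilon\leq\varepsilon_0$. By Lemma \ref{lem-approx}(3) and the $C^0$-continuity of $\lam$, there are admissible metrics $g_j$ with $\lam(g_j)>0$ and $\delta_j:=\|g_j-g_b\|_{\Ct}\to0$. Let $g_j(t)$ be their flows and $\lambda_j(t):=\lam(g_j(t))$. As long as $g_j(t)$ stays in $\B_\varepsilon$, Proposition \ref{prop-key} and Lemma \ref{lem-length} give
\begin{equation}\label{escape}
\|g_j(t)-g_b\|_{\Ct}\leq C\big(\delta_j+\lambda_j(t)^{\frac\theta2}\big),\qquad(\lambda_j^{\theta-1})'\leq-c.
\end{equation}
Fix $\lambda_*\in(0,1)$ with $C\lambda_*^{\theta/2}\leq\varepsilon/4$, and let $j$ be large. By the first inequality, the flow exists and stays in $\B_{\varepsilon/2}$ as long as $\lambda_j\leq\lambda_*$. By the second, $\lambda_j$ reaches $\lambda_*$ at a finite time $T_j$, and
\begin{equation}\label{back}
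\lambda_j(T_j+t)^{\frac\theta2}\leq(\lambda_*^{\theta-1}+c|t|)^{-\beta}\leq C(1+|t|)^{-\beta},\qquad-T_j\leq t\leq0.
\end{equation}
On the other hand, \eqref{key}, \eqref{ric-trivial} and Gr\"onwall's inequality give $\|g_j(T_j)-g_b\|_{\Ct}\leq C\delta_je^{CT_j}$. Since $\lambda_j(T_j)=\lambda_*>0$, this forces $T_j\to\infty$.

By Lemma \ref{lem-approx}(2), the flows $g_j(T_j+t)$ subconverge to a Ricci flow $(g(t))_{t\leq0}$ in $\B_\varepsilon$ with $\lam(g(0))=\lambda_*$. The first estimate in \eqref{instab-est} follows from \eqref{escape} and \eqref{back}.

\smallskip
\emph{Step 2: smoothness.} The flows $g_j(T_j+t)$ have uniformly bounded curvature and are uniformly equivalent to $g_b$, hence noncollapsed. Fix a base point. By Hamilton's compactness theorem \cite{Ham}, a subsequence converges, modulo diffeomorphisms, to a smooth complete flow $(\hat N,\hat g(t))_{t\leq0}$ with all derivatives of curvature bounded. The diffeomorphisms are locally uniformly Lipschitz. So they subconverge to a map $\phi$ which is an isometry of metric spaces from $(\hat N,\hat g(t))$ onto $(N,g(t))$ for every $t$.

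By \eqref{L2C0}, Lemma \ref{lem-length} and \eqref{back}, we have $\int_{-\infty}^t\|\Ric(\hat g(s))\|_{C^0}\,ds\leq C(1+|t|)^{-\beta}$, where norms refer to $\hat g(s)$. Interpolation and H\"older's inequality then give, for $\eta\in(0,1)$ and $R\geq1$,
\[
\int_{-2R}^{-R}\|\nabla^{\hat g,k}\Ric(\hat g)\|_{C^0}\,ds\leq C_{k,\eta}\int_{-2R}^{-R}\|\Ric(\hat g)\|_{C^0}^{1-\eta}\,ds\leq C_{k,\eta}R^{\eta-\beta(1-\eta)}.
\]
For small $\eta$ this is summable over dyadic $R$. Hence $\hat g(t)$ converges smoothly to a metric $\hat g_{-\infty}$ as $t\to-\infty$. Now $\phi$ is an isometry between the smooth metrics $\hat g_{-\infty}$ and $g_b$, so it is a smooth diffeomorphism by the Myers--Steenrod theorem. Thus $g(t)=\phi_*\hat g(t)$ is smooth.

\smallskip
\emph{Step 3: curvature.} By \cite{BKN}, $|\Rm(g_b)|=O(\rho^{-n-1})$, so $|\Rm(g(t))|\leq C\rho^{-2-\tau}$. Proposition \ref{prop-shi}(3), with $r$ a small multiple of $\rho(x)$, gives the second estimate in \eqref{instab-est}.

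Finally, $(\partial_t-\Delta_{g})\R_g=2|\Ric(g)|_g^2\geq\frac2n\R_g^2$ and the flow is ancient, so $\R_{g(t)}\geq0$ by the maximum principle. Suppose it vanishes at some $(x,t_0)$. The strong maximum principle gives $\Ric(g(t))=0$, and hence $g(t)=g_b$, for all $t\leq t_0$. By uniqueness $g(0)=g_b$, which contradicts $\lam(g(0))>0$.
\end{proof}

\appendix

\section{Classical estimates}\label{sec-app}

Let $B_R\subset\RR^n$ be a Euclidean ball. Let $\mathcal P=\partial_t-a^{ij}\partial_i\partial_j-b^i\partial_i-q$ act on smooth $\RR^m$-valued functions $v$ on $B_R\times[0,T]$. The $a^{ij}$ are scalar, with $\Lambda^{-1}\leq(a^{ij})\leq\Lambda$, and $b^i,q$ are matrices. In the next statement $C$ depends only on $n,m,\alpha,R,\Lambda$.

\begin{prop}[Local parabolic estimates]\leavevmode
\begin{enumerate}
\item If the coefficients are independent of $t$ and bounded by $\Lambda$ in $C^1$, and if $v(0)=0$, then
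\begin{equation}\label{schauder}
\sup_{[0,T]}\|v(t)\|_{C^{2,\alpha}(B_{R/2})}\leq C\sup_{[0,T]}\big(\|\mathcal Pv(t)\|_{C^{0,\alpha}(B_R)}+\|v(t)\|_{C^0(B_R)}\big).
\end{equation}
\item If $T=1$, the $a^{ij}$ are $\Lambda$-Lipschitz in $(x,t)$, $|b^i|+|q|\leq\Lambda$ and $\mathcal Pv=0$, then
\begin{equation}\label{interior}
\|v(1)\|_{C^{1,\alpha}(B_{R/2})}\leq C\|v\|_{L^1(B_R\times[0,1])}.
\end{equation}
\end{enumerate}
\end{prop}

Estimate \eqref{schauder} is the interior Schauder estimate for a source which is H\"older continuous in space only. It is applied on unit time intervals after extending $v$ by zero to $t<0$, so the constant does not depend on $T$. It goes back to Brandt \cite{Bra}; see also \cite[Section 5.1]{Lun}, and \cite{DZ} for systems.

Estimate \eqref{interior} combines two results of \cite[Chapter VII]{Lie}. The interior $W^{2,1}_p$ estimate with $p>\frac{n+2}{1-\alpha}$, followed by the Sobolev embedding, bounds the left-hand side by $\sup|v|$ on an intermediate cylinder. Since $(\partial_t-a^{ij}\partial_i\partial_j)|v|^2\leq C|v|^2$, the local maximum principle with exponent $\frac12$ bounds this supremum by $C\|v\|_{L^1}$.

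\begin{prop}[Shi's solution and Shi's estimates]\label{prop-shi}\leavevmode
\begin{enumerate}
\item A smooth complete metric of bounded curvature is the initial value of a unique smooth complete Ricci flow with bounded curvature on compact time intervals. The flow continues as long as its curvature stays bounded \cite{Shi,CZ}.
\item For such a flow on $[0,T]$, bounds for $g(0)^{-1}$ and for all derivatives of $g(0)$ on a coordinate ball give bounds for all derivatives of $g(t)$, $t\in[0,T]$, on a smaller ball. They depend only on the initial bounds, the balls, $T$ and the curvature bound \cite[Chapter 3]{MT}, \cite[Section 2]{Ham}.
\item There is $c_n>0$ such that, if $|\Rm|\leq K\leq c_nr^{-2}$ on $B_{g(t-r^2)}(x,r)\times[t-r^2,t]$, then $|\nabla^{g(t),k}\Rm(g(t))|_{g(t)}(x)\leq C(n,k)Kr^{-k}$ for all $k\geq0$ \cite[Theorem 1.4.2]{CaoZhu}.
\end{enumerate}
\end{prop}

\end{document}
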